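# A short proof of the Stallings-type theorem for finite nilpotent groups, with optimal locality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carmesin, Kontogeorgiou, Kurkofka and Turner characterised the finite nilpotent groups of class at most $n$ and order greater than $r$ that have a Cayley graph with an $r$-local separator of size at most two, assuming $r\ge\max\{4^{n+1},20\}$. We give a short, elementary and self-contained proof of their theorem. It needs only $r\ge 2^{n+1}$, which is best possible for every $n$.

## 1. Introduction

The following is the main theorem of [2]. The definitions are recalled in Section 2.

**Theorem A** (Carmesin, Kontogeorgiou, Kurkofka and Turner). *Let $\Gamma$ be a finite group that is nilpotent of class $\le n$, and let $r\ge\max\{4^{n+1},20\}$. Then the following are equivalent.*

- *(i) The $r$-local covering of some Cayley graph of $\Gamma$ has $\ge2$ ends that are separated by $\le 2$ vertices.*
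- *(ii) Some Cayley graph of $\Gamma$ has an $r$-local separator of size $\le2$, and $|\Gamma|>r$.*
- *(iii) $\Gamma\cong C_i\times C_j$ for some $i>r$ and $j\in\{1,2\}$.*

To my knowledge, the proof in [2] is the only one in the literature, and its bound on $r$ is the best known. That proof occupies Sections 3–8 of [2]. It invokes Carmesin's structure theory of local 2-separators [1], enlarges the generating set in three places, and analyses the subwords of several families of iterated commutators case by case.

As in [2], define words in two letters by
$$e_0(g,h)=h,\qquad e_{k+1}(g,h)=g\;e_k(g,h)^{-1}\,g^{-1}\,e_k(g,h).$$
The values of $e_k$ lie in the $(k+1)$st term of the lower central series. So a group of class $\le n$ satisfies the *Engel law* $e_n(g,h)=1$. In [2, Section 3] this law serves as the definition of "nilpotent of class $\le n$". We assume only the law, so our result covers both that definition and the usual one.

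**Theorem 1.** *Let $n\ge1$, and let $\Gamma$ be a finite group with $e_n(g,h)=1$ for all $g,h\in\Gamma$. Then (i), (ii) and (iii) are equivalent for every integer $r\ge2^{n+1}$.*

**What is new.** The main contribution is the proof. It uses no result of [1] or [2] and no structure theory of ends. It keeps the generating set fixed, treats separators of sizes one and two together, and needs no analysis of subwords.

The bound $r\ge 2^{n+1}$ is also new, and it is optimal. The dihedral group of order $2^{n+1}$ has class $n$, and two generating reflections give a Cayley graph that is a cycle of length $2^{n+1}$. For $2\le r<2^{n+1}$ this group therefore satisfies (i) and (ii). It fails (iii), since it is $C_2\times C_2$ for $n=1$ and non-abelian for $n\geq 2$.

**Outline.** We work in the local covering. This is a Cayley graph of a group $H$ whose generators still satisfy the Engel relations, and a local separator lifts to a genuine separator in it. A ping-pong argument gives a generator $s$ whose powers run from one side of a separator to the other. The Engel relations then force every coset of $\langle s\rangle$ to cross the separator as well. So there are at most two cosets.

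**Credit.** The use of the word $e_n$ comes from [2]. Local coverings, and their description as Cayley graphs, are due to Diestel, Jacobs, Knappe and Kurkofka [3]. That local separators lift to separators is stated in [2] and developed in general by Jacobs, Knappe and Kurkofka [4]; Lemma 3 is a direct proof of the case we need. Step 1 below is a small instance of Tutte's theory of non-crossing 2-separators [5], whose local version is used in [2]. Ping-pong and commensurators are standard ideas of geometric group theory. Everything we need from these sources is proved here.

## 2. Definitions

Generating sets $S$ are finite, closed under inverses, and do not contain $1$. The Cayley graph $G=\operatorname{Cay}(\Gamma,S)$ is the simple graph on $\Gamma$ with edges $\{x,xs\}$ for $s\in S$. The group acts on it by left multiplication. We write $d$ for graph distance, and $N(X)$ for the set of vertices outside $X$ with a neighbour in $X$. A *separator* of a connected graph is a vertex set whose deletion disconnects it.

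**Local separators.** The ball $B_r(v)$ consists of the vertices and edges on closed walks of length $\le r$ through $v$. A set $X=\{u,v\}$, where $u=v$ is allowed, is an *$r$-local separator* if $d(u,v)\le r/2$ and $N(X)$ can be coloured red and blue, using both colours, so that no path in $B_r(u)-X$ or in $B_r(v)-X$ joins a red vertex to a blue one.

For $u=v$ this says that $B_r(v)-v$ is disconnected. For $u\neq v$ the colouring condition says that the "connectivity graph" of [2] is disconnected. So these sets are exactly the $r$-local cutvertices and $r$-local 2-separators of [2].

**The local covering.** Let $r\ge2$. The *$r$-local covering* $p\colon G_r\to G$ is the connected covering that corresponds to the normal subgroup of $\pi_1(G)$ generated by the cycles of length $\le r$. Thus the vertices of $G_r$ are the walks in $G$ starting at $1$, up to inserting and deleting backtracks and cycles of length $\le r$.

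Every nontrivial closed walk has a backtrack or a cycle as a subwalk. So we may equally allow inserting and deleting arbitrary closed walks of length $\le r$. Reading walks as words over $S$, we obtain
$$G_r=\operatorname{Cay}(H,S),\qquad H=\langle\, S\mid \text{all words over $S$ of length $\le r$ that equal $1$ in }\Gamma\,\rangle, \tag{1}$$
and $p$ is the natural epimorphism $H\to\Gamma$.

**The Engel word.** Put $y_0=h$ and $y_{k+1}=y_k^{-1}g^{-1}y_k$. Induction shows that, in the free group,
$$e_k(g,h)=g\,y_k\qquad(k\ge1). \tag{2}$$
The word $y_k$ alternates between $h^{\pm1}$ and $g^{\pm1}$, begins and ends with $h^{\pm1}$, and has length $2^{k+1}-1$. In particular, $e_n$ has reduced length $2^{n+1}$.

## 3. Cayley graphs with a separator of size at most two

**Proposition 2.** *Let $H$ be a group with a generating set $S$ such that $e_n(g,h)=1$ for all $g,h\in S$. Suppose that $K=\operatorname{Cay}(H,S)$ has a separator of size $\le2$ and is not a finite cycle. Then $H$ is abelian, and some $s\in S$ generates an infinite subgroup of index $\le2$.*

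*Proof.* Among all separators $X=\{u,v\}$ of $K$, with $u=v$ allowed, choose one with $d(u,v)$ minimum. After translating it, we may assume $1\in X$. No proper subset of $X$ is a separator, so
$$\text{every vertex of $X$ has a neighbour in every component of $K-X$.} \tag{3}$$

**Step 1. No translate of $X$ meets two components of $K-X$.**

Suppose that $gX=\{y,z\}$, where $y$ and $z$ lie in different components of $K-X$. Then $u\ne v$. By (3), translated by $g$, each component of $K-gX$ contains the interior of a $y$–$z$ path, and hence contains $u$ or $v$. So $\{y,z\}$ separates $u$ from $v$.

A shortest $y$–$z$ path meets $X$, say in $u$. Then $d(u,y)$ and $d(u,z)$ are less than $d(y,z)=d(u,v)$. So neither $\{u,y\}$ nor $\{u,z\}$ is a separator.

Suppose that $u$ has a neighbour $w\notin\{y,z\}$. Then $\{y,z\}$ separates $w$ from $v$. There is a $w$–$v$ path in $K-\{u,y\}$. It must pass through $z$, and its segment from $w$ to $z$ avoids $X$. Symmetrically, some $w$–$y$ path avoids $X$. This is impossible, since $X$ separates $y$ from $z$.

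Hence $u$ has degree at most two, and the connected regular graph $K$ is a finite cycle or a double ray. The first is excluded by hypothesis. The second has a cutvertex, contrary to the minimality of $d(u,v)>0$. This proves Step 1.

Now partition $H\setminus X$ into two nonempty sets $A$ and $B$, each a union of components of $K-X$. By (3), there are generators $s\in S\cap A$ and $t\in S\cap B$.

**Step 2. We have $sA\subseteq A$ or $tB\subseteq B$.**

The set $sX$ contains $s\in A$. So it differs from $X$, and by Step 1 it misses $B$. Thus $B'=(B\cup X)\setminus sX$ consists of $B$ and at least one vertex of $X$, and it is connected by (3). Since $B'$ misses $sX$, it lies in one of $sA$ and $sB$. The other of these two sets then misses $B\cup X$, and so lies in $A$.

If $B'\subseteq sB$, this gives $sA\subseteq A$. If $B'\subseteq sA$, it gives $sB\subseteq A$, and we also have $s^{-1}B\subseteq A$. The same argument applies to $t$, with $A$ and $B$ exchanged. So if Step 2 fails, then
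$$s^{\pm1}B\subseteq A\qquad\text{and}\qquad t^{\pm1}A\subseteq B .$$
Every word that alternates between $t^{\pm1}$ and $s^{\pm1}$, and begins and ends with $t^{\pm1}$, then maps $A$ into $B$. By (2) we get
$$s\in A=e_n(s,t)A\subseteq sB .$$
This gives $1\in B$, a contradiction, and Step 2 follows.

By symmetry, assume $sA\subseteq A$. Since $s\in A$ and $1\notin A$, we have for every integer $k$
$$s^k\in A\iff k\ge1. \tag{4}$$
In particular, $s$ has infinite order.

**Step 3. The subgroup $\langle s\rangle$ has index at most two in $H$.**

Consider its commensurator
$$E=\{w\in H:\ ws^aw^{-1}=s^b\text{ for some nonzero integers }a,b\},$$
which is a subgroup of $H$ containing $s$.

Let $w\in E$, with $a,b$ as above. For each integer $k$, the vertex $ws^{ak}=s^{bk}w$ is at distance $d(1,w)$ from $s^{bk}$. For large $|k|$ we have $d(s^{bk},X)>d(1,w)$, because $K$ is locally finite. Then $ws^{ak}$ and $s^{bk}$ lie in the same component of $K-X$. Taking $k$ of both signs and using (4), we see that the coset $w\langle s\rangle$ meets both $A$ and its complement. This coset is connected in $K$, as $s\in S$, so it meets $X$. Distinct cosets are disjoint, and therefore
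$$[E:\langle s\rangle]\le|X|\le2 .$$

It remains to show that $E=H$. Suppose that $w\in H$ and $sw^{-1}s^{-1}w\in E$. Then $w^{-1}sw\in E$, so its square $w^{-1}s^2w$ is a nontrivial element of $\langle s\rangle$. Hence $w\in E$. This shows that $e_{k+1}(s,h)\in E$ implies $e_k(s,h)\in E$. For every $h\in S$ we have $e_n(s,h)=1\in E$, and so $h=e_0(s,h)\in E$. Thus $E=H$.

**Step 4. The group $H$ is abelian.**

By Step 3, the infinite cyclic group $\langle s\rangle$ is normal. So $gsg^{-1}=s^{\pm1}$ for each $g\in S$. If $gsg^{-1}=s^{-1}$, then induction gives $e_k(g,s)=s^{2^k}$ for all $k$, contrary to $e_n(g,s)=1$. Hence $s$ is central. As $H/\langle s\rangle$ is cyclic, $H$ is abelian. ∎

## 4. Local separators lift

**Lemma 3.** *Let $r\ge2$. If a Cayley graph $G$ has an $r$-local separator $X=\{u,v\}$, then $G_r$ has a separator of size $\le2$.*

*Proof.* Colour $N(X)$ as in the definition. Call an edge of $G$ *red* if it joins $X$ to a red vertex. Call a walk *even* if it uses an even number of red edges, counted with multiplicity.

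Every walk in $B_r(u)$ or in $B_r(v)$ with both ends in $X$ is even. Indeed, between consecutive visits to $X$, it either uses just the edge $uv$, or it leaves and re-enters $X$ through vertices of the same colour.

Let $P$ be a shortest $u$–$v$ path. It has length $\le r/2$, so it lies in $B_r(u)$ and is even. Lift it to a path $\hat P$ in $G_r$, with ends $\hat u$ and $\hat v$, and put $\hat X=\{\hat u,\hat v\}$. Call an edge of $G_r$ *red* if it has an end in $\hat X$ and its image under $p$ is red. Then $\hat P$ is even too.

We claim that every closed walk $W$ in $G_r$ is even. By (1), $W$ can be made trivial by inserting and deleting closed walks of length $\le r$. So it suffices to consider $W$ of length $\le r$. If $W$ misses $\hat X$, it has no red edge.

Otherwise we may start $W$ in $\hat X$. Every vertex of $W$ is within distance $r/2$ of the starting vertex, and hence within distance $r$ of both $\hat u$ and $\hat v$. By (1), distinct vertices with the same image under $p$ are more than $r$ apart. So a vertex of $W$ that projects into $X$ lies in $\hat X$. Consequently, an edge of $W$ is red exactly when its image is red. The walk $p(W)$ lies in $B_r(u)$ or $B_r(v)$ and has its ends in $X$, so it is even. This proves the claim.

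Now choose an edge from $X$ to a red vertex and an edge from $X$ to a blue vertex. Lift them to edges from $\hat X$ to vertices $a,b\notin\hat X$. These two edges, joined by $\hat P$ if necessary, form an $a$–$b$ walk that is not even. By the claim, no $a$–$b$ walk is even. So every $a$–$b$ walk contains a red edge, and therefore meets $\hat X$. Thus $\hat X$ separates $a$ from $b$. ∎

## 5. Proof of Theorem 1

**Each of (i) and (ii) implies (iii).** Let $G=\operatorname{Cay}(\Gamma,S)$ witness (i) or (ii), and write $G_r=\operatorname{Cay}(H,S)$ as in (1).

The graph $G_r$ has a separator of size $\le2$, by assumption in case (i) and by Lemma 3 in case (ii). It is not a finite cycle. In case (i) this holds because it is infinite. In case (ii), if $|S|=2$, then $G$ is a cycle of length $|\Gamma|>r$, so $G_r$ is a double ray.

For $g,h\in S$, the word (2) for $e_n(g,h)$ has length $2^{n+1}\le r$ and equals $1$ in $\Gamma$. It is therefore a relator of $H$. By Proposition 2, $H$ is abelian, and some $s\in S$ generates an infinite subgroup of index $\le2$.

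So $\Gamma=p(H)$ is abelian, and $\langle p(s)\rangle$ has index $\le2$ in it. The order $m$ of $p(s)$ exceeds $r$, since otherwise $s^m$ would be a relator of $H$. An abelian group with a subgroup $C_m$ of index $\le2$ is isomorphic to $C_m$, $C_{2m}$ or $C_m\times C_2$. This gives (iii).

**(iii) implies (i) and (ii).** Write $\Gamma=\mathbb Z_i\times\mathbb Z_j$, where $i>r\ge4$. Let $S$ consist of $(\pm1,0)$, together with $(0,1)$ if $j=2$, and let $G=\operatorname{Cay}(\Gamma,S)$.

Since $r<i$, all relators in (1) hold in $\mathbb Z\times\mathbb Z_j$. Since $r\ge4$, they include the standard defining relators of that group. So $H=\mathbb Z\times\mathbb Z_j$, and $G_r$ is a double ray or a two-way infinite ladder. Its two ends are separated by $\{0\}\times\mathbb Z_j$, which proves (i).

For (ii), let $L_k=\{k\}\times\mathbb Z_j\subseteq\Gamma$ and $X=L_0$. Then $X$ is a single vertex or a pair of adjacent vertices, and $N(X)=L_1\cup L_{-1}$. Colour $L_1$ red and $L_{-1}$ blue, and put $\ell=\lfloor i/2\rfloor$. Every red–blue path in $G-X$ uses an edge between $L_\ell$ and $L_{\ell+1}$. A closed walk that meets $X$ and uses such an edge has length at least $\ell+1+(i-\ell-1)=i>r$. So no such edge lies in a ball $B_r(x)$ with $x\in X$. Hence $X$ is an $r$-local separator. As $|\Gamma|\ge i>r$, this proves (ii). ∎

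Since $\max\{4^{n+1},20\}\ge2^{n+1}$, Theorem A follows.
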